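# Model Counting for Sentences of Bounded Clique-Width

Claude

*Autonomous unpublished manuscript*

## Abstract

First-order model counting (FOMC) asks for the number of models of a sentence on the domain $\{1,\dots,n\}$. It is #EXP-complete when the sentence is part of the input, and $\#\mathrm P_1$-hard for a fixed three-variable sentence. The known polynomial-time cases are largely confined to two-variable logic, extended by one axiom at a time.

We give a general tractability theorem with no restriction on the number of variables. Suppose the models of a sentence of counting monadic second-order logic (CMSO) have bounded clique-width. Then their exponential generating function solves a computable system of polynomial differential equations, and the models of size $n$ can be counted with $O(n^2)$ arithmetic operations. Weighted counting stays polynomial when the sentence is conjoined with any two-variable sentence with counting quantifiers, even over additional, unrestricted binary relations.

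In particular, the labelled graphs of any fixed treewidth or rank-width can be counted and sampled exactly in polynomial time. It is also decidable whether two sentences of given width have equally many models of every size. Among definable classes of graphs, this decidability characterizes bounded clique-width.

## 1 Introduction

Exact inference in statistical relational models reduces to weighted first-order model counting (WFOMC). The central question in this area is which sentences are *domain-liftable*, that is, can be counted in time polynomial in the domain size. Every two-variable sentence is liftable (Van den Broeck, Meert, and Darwiche 2014), also with counting quantifiers (Kuželka 2021). With three variables, counting can be $\#\mathrm P_1$-hard, where $\#\mathrm P_1$ is #P restricted to unary inputs (Beame et al. 2015).

Fung et al. (2025) recently connected FOMC with model counting for dependency quantified Boolean formulas (DQBF). They showed that the combined complexity of FOMC is #EXP-complete already on two elements. Their DQBF counter, which decomposes an instance into components, nevertheless outperformed a first-order counter on some symmetric instances. They suggested that decomposition might help first-order counters too. This raises the question of how far decomposition can go.

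In this paper, we show that it suffices for every *model* of the sentence to be decomposable, in the sense of bounded clique-width. The sentence may be any sentence of CMSO. We compute from it a system of polynomial differential equations for the exponential generating function of its models (Theorem 5). This yields a counting algorithm whose exponent does not depend on the sentence, an exact sampler, and a test for equality of counting sequences (Theorems 10 and 11).

As an application, we prove that $\varphi\wedge\psi$ is domain-liftable whenever $\varphi$ is a CMSO sentence of bounded width and $\psi$ is a two-variable sentence with counting quantifiers (Theorem 8). Here $\psi$ may use further binary relations on which no width bound is imposed. The liftability of tree, forest and linear order axioms, each previously proved by its own argument, is a special case. Moreover, every sentence whose models have bounded treewidth is liftable, whatever its arities (Corollary 9).

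The obstacle is ambiguity. A tree automaton easily counts the *decompositions* of the models, but different models have very different numbers of decompositions. We therefore decompose a model by a random process and count each outcome with its probability, so that every model contributes exactly one. The process has two moves. While the interface of the current part is small, it removes a uniformly random element. Once the interface is large, it makes a canonical cut. The first move becomes a derivative and the second a product.

The width assumption is necessary in two precise senses. Among definable classes of graphs, the differential systems can be computed exactly when clique-width is bounded (Theorem 13). Among minor-closed classes, every class outside our theorem supports a $\#\mathrm P_1$-hard sentence (Theorem 14).

**Related work.** Two-variable WFOMC has been extended by a function (Kuusisto and Lutz 2018), a tree (van Bremen and Kuželka 2023), a linear order (Tóth and Kuželka 2023), and forest, acyclicity and connectivity axioms (Malhotra, Bizzaro, and Serafini 2025). See Tóth et al. (2026) and Kuželka (2026) for recent work on orders and unary functions. Axioms of unbounded width, such as directed acyclicity and connectivity, are not covered by our results.

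Courcelle, Makowsky, and Rotics (2001) count satisfying assignments in one *given* structure of bounded width. Kůla et al. (2026) treat WFOMC with given evidence of bounded treewidth. In our problem the structure itself ranges over a class. For such classes, Fischer and Makowsky (2004) proved that the set of model sizes is ultimately periodic. Woods (1997) studied generating functions of definable classes of trees.

Labelled enumeration has been carried out for treewidth two (Bodirsky et al. 2007) and for chordal graphs of bounded treewidth (Castellví et al. 2024). For general treewidth, Baste, Noy, and Sau (2018) give bounds. We know of no earlier polynomial-time count, or differential equation, for all graphs of an arbitrary fixed treewidth.

Our process adapts the approximation algorithm for rank-width of Oum and Seymour (2006). Extremal minimum cuts have been used to make decompositions isomorphism-invariant by Grohe and Schweitzer (2015) and Lokshtanov et al. (2017). What we add is their use, with random choices and logical types, to cancel ambiguity in counting.

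## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$. Structures are finite, nonempty and relational. A vocabulary is *binary* if its symbols have arity one or two. The treewidth of a structure is that of its Gaifman graph. We identify subsets of a set with vectors over $\mathbb F_2$, and write $\dim\mathcal P$ for the dimension of the span of a family $\mathcal P$ of sets.

**Model counting.** CMSO extends first-order logic by quantification over sets of elements and by atoms $|X|\equiv i \pmod m$. The logic $\mathrm C^2$ is two-variable first-order logic with the quantifiers $\exists^{\ge m}$.

Let $\#\varphi(n)$ be the number of models of $\varphi$ with domain $[n]$, and put
$$E_\varphi(x)=\sum_{n\ge1}\#\varphi(n)\,\frac{x^n}{n!}.$$
The *census* of $\varphi$ at size $n$ is the polynomial
$$\sum_{\mathfrak A\models\varphi,\ A=[n]}\ \prod_R z_R^{|R^{\mathfrak A}|},$$
with one indeterminate $z_R$ for each relation symbol. The weighted model count, for any symmetric weights and any cardinality constraints, can be read off the census. We call $\varphi$ *liftable* if its census is computable in time polynomial in $n$.

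**Width.** Let $\sigma$ be a binary vocabulary. We may assume that it has a binary symbol. Each such symbol $R$ gives two neighbourhood operators,
$$y\mapsto\{x:R(x,y)\}\qquad\text{and}\qquad y\mapsto\{x:R(y,x)\}.$$
Let $\mathcal N$ be the set of these operators, and let $s=|\mathcal N|$. Two elements of a set $Z$ are *twins outside $Z$* if they lie in the same sets $N(y)$ with $y\notin Z$ and $N\in\mathcal N$.

A structure has *width at most $k$* if its elements are the leaves of a rooted binary tree in which every node, viewed as its set $Z$ of leaves, has at most $k$ classes of twins outside $Z$. A sentence has width at most $k$ if all its models do.

This parameter is known as module-width, and it agrees with clique-width up to a factor of two (Rao 2008). Linear orders and equivalence relations have width one. Bounded treewidth implies bounded width. Adding a CMSO-definable binary relation preserves bounded width (Courcelle and Engelfriet 2012). Adding unary relations does not change the width.

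**Types.** The *$q$-type* of a structure is the set of CMSO sentences of quantifier rank and moduli at most $q$ that it satisfies. Each vocabulary has finitely many $q$-types, and it is decidable whether two given structures have the same $q$-type.

We use the following *composition theorem* (Courcelle 1990; Makowsky 2004). Form the disjoint union of $\mathfrak B_1$ and $\mathfrak B_2$, with a predicate marking $\mathfrak B_1$, and define new relations on it by fixed quantifier-free formulas. The $q$-type of the result depends only on the $q$-types of $\mathfrak B_1$ and $\mathfrak B_2$.

**Positive systems.** A *positive system* has the form
$$y_i'=p_i(y_1,\dots,y_m),\qquad y_i(0)=0\qquad(1\le i\le m),$$
where the $p_i$ are polynomials with nonnegative rational coefficients. It has a unique power series solution, and we say that it *generates* $y_1$. Such series are constructibly differentially algebraic in the sense of Bergeron and Reutenauer (1990). All derivatives of $y_1$ lie in $\mathbb Q[y_1,\dots,y_m]$, so $y_1$ satisfies an algebraic differential equation.

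## 3 Counting Models of Bounded Width

In this section we fix a binary vocabulary $\sigma$ and a bound $k\ge1$, and put $K=(s+1)k$. For disjoint sets $X,Y$ in a structure, let
$$\operatorname{tr}(X,Y)=\{N(y)\cap X: y\in Y,\ N\in\mathcal N\}.$$
If the domain is $V$ and $Z$ has at most $k$ twin classes, then
$$\dim\operatorname{tr}(Z,V\setminus Z)+\dim\operatorname{tr}(V\setminus Z,Z)\le K. \tag{1}$$
Indeed, the first family consists of unions of twin classes, and the second has at most $sk$ members.

**Pieces.** A *piece* $\mathfrak B$ is a $\sigma$-structure on a set $A$ together with a list $P_1,\dots,P_t$ of pairwise distinct subsets of $A$ whose *dimension*
$$d=\dim\{P_1,\dots,P_t\}$$
is at most $3K+s$. Thus $0\le t\le2^{3K+s}$. We regard the $P_i$ as unary relations. The *colour* of an element $a$ is $\{i:a\in P_i\}$. The piece is *low* if $d\le3K$, and *high* otherwise.

The list records how the piece is seen from outside. We call $\mathfrak B$ *realizable* if its $\sigma$-structure is an induced substructure of a structure of width at most $k$, with some domain $V$, such that
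$$\{P_1,\dots,P_t\}=\operatorname{tr}(A,V\setminus A).$$
A structure of width at most $k$, taken with the empty list, is a realizable piece. For $X\subseteq A$, put
$$\mathcal P_X=\{P_1\cap X,\dots,P_t\cap X\}\cup\operatorname{tr}(X,A\setminus X).$$

**Canonical cuts.** A *division* of a high piece is a pair $(I,J)$ of disjoint sets of indices such that $|I|,|J|>K$ and the $P_i$ with $i\in I\cup J$ form a basis of the span of the list. For $X\subseteq A$ and $Y=A\setminus X$, define
$$h_{I,J}(X)=\dim\bigl(\{P_j\cap X:j\in J\}\cup\operatorname{tr}(X,Y)\bigr)+\dim\bigl(\{P_i\cap Y:i\in I\}\cup\operatorname{tr}(Y,X)\bigr).$$
The division is *thin* if $\min_X h_{I,J}(X)\le K$.

**Lemma 1.** *Let $(I,J)$ be a thin division of a piece of dimension $d$. Then $h_{I,J}$ has a minimizer $X$ contained in all other minimizers. It satisfies $\emptyset\ne X\ne A$, and both $\mathcal P_X$ and $\mathcal P_{A\setminus X}$ have dimension less than $d$.*

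*Proof.* We use the standard inequality for ranks of submatrices (see Oum and Seymour 2006):
$$\operatorname{rk}M[X_1,C_1]+\operatorname{rk}M[X_2,C_2]\ge\operatorname{rk}M[X_1\cap X_2,C_1\cup C_2]+\operatorname{rk}M[X_1\cup X_2,C_1\cap C_2].$$
Let $M$ have rows indexed by $A$, a column $P_j$ for each $j\in J$, and a column $N(y)$ for each $(N,y)\in\mathcal N\times A$. The first term of $h=h_{I,J}$ is
$$\operatorname{rk}M[X,\ J\cup(\mathcal N\times(A\setminus X))],$$
so it is submodular in $X$. Likewise, the second term is submodular in $A\setminus X$, and hence in $X$. The minimizers of $h$ are therefore closed under intersection. Let $X$ be the least one.

Since $h(\emptyset)=|I|>K$ and $h(A)=|J|>K$, we have $\emptyset\ne X\ne A$. Every set in the list is a linear combination of the basis, and intersection with $X$ is linear. Hence
$$\dim\mathcal P_X\le|I|+h(X)\le|I|+K<|I|+|J|=d.$$
The argument for $A\setminus X$ is symmetric. ∎

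**Lemma 2.** *Every realizable high piece has a thin division.*

*Proof.* Take a structure on $V$ that realizes the piece, and a tree witnessing its width. Choose a basis $\{P_i:i\in H\}$ from the list. For each $i\in H$, choose $y_i\notin A$ and $N_i\in\mathcal N$ with $P_i=N_i(y_i)\cap A$.

The *load* of a node $Z$ is the number of $i\in H$ with $y_i\in Z$. The root has load $d\ge3K+1$. A leaf has load at most $s$, and $s\le d-K-1$.

Walk down from the root, always to a child of largest load, and stop at the first node $Z$ of load at most $d-K-1$. Its parent has load at least $d-K\ge2K+1$, so $Z$ has load greater than $K$. Thus
$$I=\{i\in H:y_i\in Z\},\qquad J=H\setminus I$$
is a division.

Let $X=A\cap Z$. Every set in the first term of $h_{I,J}(X)$ is the restriction to $X$ of a member of $\operatorname{tr}(Z,V\setminus Z)$. Every set in the second term is the restriction to $A\setminus X$ of a member of $\operatorname{tr}(V\setminus Z,Z)$. By (1), $h_{I,J}(X)\le K$. ∎

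**The random process.** We define the *splits* of a piece with at least two elements as follows.

- A low piece has the $|A|$ splits $(\{v\},A\setminus\{v\})$, for $v\in A$.
- A high piece with a thin division has one split $(X,A\setminus X)$. Here $X$ is given by Lemma 1 for the lexicographically first thin division.
- Other pieces have no split.

A *step* from $\mathfrak B$ consists of a split $(X,Y)$ and orderings of the families $\mathcal P_X$ and $\mathcal P_Y$. The induced substructures on $X$ and $Y$, with these lists, are the *children* $\mathfrak B_1,\mathfrak B_2$ of the step.

The children are again pieces. Removing one element from a low piece increases the dimension by at most $s$, and a singleton has dimension at most one. For high pieces we use Lemma 1.

Choose a split and the two orderings uniformly at random. A given step then has probability
$$\frac1{\nu\,t_1!\,t_2!},$$
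where $t_1,t_2$ are the lengths of the children's lists, $\nu=|A|$ for low pieces, and $\nu=1$ for high pieces. Let $\pi(\mathfrak B)$ be the probability that repeating this reduces $\mathfrak B$ to singletons. Formally, $\pi(\mathfrak B)=1$ if $|A|=1$, and otherwise
$$\pi(\mathfrak B)=\sum_{\text{steps from }\mathfrak B}\frac{\pi(\mathfrak B_1)\,\pi(\mathfrak B_2)}{\nu\,t_1!\,t_2!}. \tag{2}$$

**Lemma 3.** *If $\mathfrak B$ is realizable, then $\pi(\mathfrak B)=1$.*

*Proof.* We use induction on $|A|$. Suppose $|A|\ge2$. By Lemma 2 the piece has a split, so the probabilities of its steps sum to one. In a structure on $V$ that realizes $\mathfrak B$, we have $\mathcal P_X=\operatorname{tr}(X,V\setminus X)$ for every $X\subseteq A$. Thus the children of *every* step are realizable, and the claim follows from (2). ∎

**Gluing.** We next reverse the steps. An *operation* $\omega$ consists of the following data:

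- list lengths $t,t_1,t_2\le2^{3K+s}$, and sets of colours $\Gamma_1\subseteq2^{[t_1]}$ and $\Gamma_2\subseteq2^{[t_2]}$;
- for each pair in $\Gamma_1\times\Gamma_2$, truth values for all atoms $R(x,y)$ and $R(y,x)$;
- recolouring maps $\Gamma_1\to2^{[t]}$ and $\Gamma_2\to2^{[t]}$.

There are finitely many operations. An operation applies to disjoint pieces $\mathfrak B_1,\mathfrak B_2$ if the list of $\mathfrak B_i$ has length $t_i$ and the colours occurring in $\mathfrak B_i$ are exactly those in $\Gamma_i$. The result $\omega(\mathfrak B_1,\mathfrak B_2)$ is their union, with the atoms between the two parts and the new list determined by colours as specified.

The triple $(\omega,\mathfrak B_1,\mathfrak B_2)$ is *legal* if $\omega$ applies, the result is a piece, and $\mathfrak B_1,\mathfrak B_2$ are the children of a step from that piece.

**Lemma 4.**

1. *Pairs consisting of a piece with domain $A$ and a step from it correspond bijectively to legal triples whose two domains partition $A$.*
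2. *For all $q$ above a computable bound, $\omega$ and the $q$-types of $\mathfrak B_1,\mathfrak B_2$ determine whether the triple is legal and, if so, the $q$-type of the result.*

*Proof.* Consider a step with split $(X,Y)$. Two elements of the same colour in $\mathfrak B_1$ lie in the same sets $P_i$, and in the same sets $N(y)$ with $y\in Y$. The symmetric statement holds for $\mathfrak B_2$. So the old colours, and all atoms between $X$ and $Y$, are functions of the colours in the children.

An operation is specified only on the colours that occur. Hence exactly one $\omega$ satisfies $\mathfrak B=\omega(\mathfrak B_1,\mathfrak B_2)$. Conversely, a legal triple determines the piece and the step. This proves the first part.

For the second part, the types determine the occurring colours, and hence whether $\omega$ applies. Expand the result by the set $X$ and the two lists of the children. This expansion is defined from the disjoint union by quantifier-free formulas. By the composition theorem, it suffices to express legality by a monadic second-order sentence about it.

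The following properties are first-order:

- the sets in a list are distinct;
- a given subfamily of a list is linearly independent;
- the children's lists enumerate $\mathcal P_X$ and $\mathcal P_Y$;
- $X$ is a singleton.

For fixed $j$, the condition $h_{I,J}(X')\le j$ is also first-order in the set variable $X'$, because a matrix has rank at most $r$ exactly when its minors of order $r+1$ vanish.

Only values $j\le K$ matter, and there are boundedly many pairs $(I,J)$. Quantifying over $X'$, we can therefore say that $(I,J)$ is the first thin division and that $X$ is its least minimizer. ∎

Combining Lemmas 3 and 4 gives the main theorem.

**Theorem 5.** *Given $k$ and a CMSO sentence $\varphi$ of width at most $k$ over a binary vocabulary, one can compute a positive system that generates $E_\varphi$.*

*Proof.* Choose $q\ge2$ as in Lemma 4 and at least the quantifier rank and the moduli of $\varphi$. The type of a piece then determines the length of its list, its dimension, and whether it is a singleton.

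Let $T$ be the set of types of pieces that can be built from singletons by legal triples. By Lemma 4, we can compute $T$ by a closure procedure that stores one representative of each type. Pieces whose type is outside $T$ have $\pi=0$.

A *rule for $\tau$* is a triple $(\omega,\alpha,\beta)$ with $\alpha,\beta\in T$ such that $\omega$, applied to pieces of types $\alpha$ and $\beta$, is legal and yields type $\tau$. The rules can be computed from the representatives. Put $c_\omega=1/(t_1!\,t_2!)$ and
$$a_\tau(n)=\sum_{\substack{\mathfrak B\text{ of type }\tau\\ \text{with domain }[n]}}\pi(\mathfrak B).$$
The values $a_\tau(1)$ are found by inspection.

Let $n\ge2$. Sum (2) over all pieces of type $\tau$, and apply the bijection of Lemma 4. Both $\pi$ and types are invariant under isomorphism. For high $\tau$ we obtain
$$a_\tau(n)=\sum_{(\omega,\alpha,\beta)}c_\omega\sum_{i=1}^{n-1}\binom ni a_\alpha(i)\,a_\beta(n-i), \tag{3}$$
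where the outer sum is over the rules for $\tau$. For low $\tau$ the first child is a singleton. The $n$ choices of its element cancel the factor $1/\nu=1/n$, so
$$a_\tau(n)=\sum_{(\omega,\alpha,\beta)}c_\omega\,a_\alpha(1)\,a_\beta(n-1). \tag{4}$$

Let $y_\tau=\sum_{n\ge1}a_\tau(n)x^n/n!$. Singletons are low, so (3) and (4) become
$$y_\tau=\sum_{(\omega,\alpha,\beta)}c_\omega\,y_\alpha y_\beta\quad(\tau\text{ high}),\qquad y_\tau'=a_\tau(1)+\sum_{(\omega,\alpha,\beta)}c_\omega\,a_\alpha(1)\,y_\beta\quad(\tau\text{ low}).$$
In a rule for a high type, both $\alpha$ and $\beta$ have smaller dimension, by Lemma 1. Repeated substitution therefore expresses every high $y_\tau$ as a polynomial in the low ones, with nonnegative rational coefficients. The low equations then form a positive system.

Finally, let $T_\varphi\subseteq T$ consist of the types with empty list that satisfy $\varphi$. They are all low. Every piece of such a type is a model of $\varphi$. Every model of $\varphi$ is realizable, so by Lemma 3 it has $\pi=1$, and its type lies in $T_\varphi$. Hence
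$$\#\varphi(n)=\sum_{\tau\in T_\varphi}a_\tau(n). \tag{5}$$
Adding one unknown for $\sum_{\tau\in T_\varphi}y_\tau$ completes the system. ∎

The system may assign fractional weight to structures of larger width. This is harmless, since none of them satisfies $\varphi$.

Every minor-closed class of graphs is definable through its finitely many excluded minors. It has bounded treewidth if it omits a planar graph (Robertson and Seymour 1986, 2004). The graphs of rank-width at most $w$ are CMSO-definable and have bounded clique-width (Courcelle and Oum 2007). This gives the following corollary.

**Corollary 6.** *The exponential generating function of each of the following classes of labelled graphs is generated by a positive system:*

- *the graphs of treewidth at most $w$;*
- *the graphs of rank-width at most $w$;*
- *any minor-closed class that omits a planar graph;*
- *any CMSO-definable subclass of these.*

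## 4 Weighted First-order Model Counting (WFOMC)

We now add weights and unrestricted relations. The following normal form is essentially due to Van den Broeck, Meert, and Darwiche (2014) and Kuželka (2021). We need it to hold structure by structure, so the appendix gives a proof.

**Lemma 7.** *Let $\psi$ be a $\mathrm C^2$ sentence over a binary vocabulary. There are new unary and binary symbols $S$ with rational weights $w_S$, a quantifier-free formula $\theta(x,y)$, and a linear equation $L$ in the cardinalities $|S|$ with the following property. For every structure $\mathfrak A$ over the original vocabulary, the sum of $\prod_Sw_S^{|S|}$ over its expansions satisfying $\forall x\forall y\,\theta$ and $L$ is $1$ if $\mathfrak A\models\psi$, and $0$ otherwise.*

**Theorem 8.** *Let $\sigma\subseteq\sigma^+$ be binary vocabularies. Let $\varphi$ be a CMSO sentence over $\sigma$ of bounded width, and let $\psi$ be any $\mathrm C^2$ sentence over $\sigma^+$. Then $\varphi\wedge\psi$ is liftable.*

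*Proof.* By Lemma 7, we may assume that $\psi=\forall x\forall y\,\theta$. To recover the original census, keep the monomials that satisfy $L$ and substitute the weights for the new indeterminates.

Add to $\sigma$ all unary symbols of $\sigma^+$. For each binary $R\in\sigma^+\setminus\sigma$, also add a unary symbol standing for $R(x,x)$. The width of $\varphi$ is unchanged. The *cell* of an element is the set of one-variable atoms that it satisfies.

For a $\sigma$-structure $\mathfrak A$, let $W(\mathfrak A)$ be the sum of the census monomials of its expansions that satisfy $\psi$. The remaining atoms are chosen independently for each unordered pair of distinct elements. Therefore
$$W(\mathfrak A)=\prod_a u(a)\prod_{\{a,b\}}e(a,b).$$
Here $u(a)$ is the monomial of the cell of $a$ if $\theta(a,a)$ holds, and zero otherwise. The polynomial $e(a,b)$ sums, over the choices that satisfy $\theta(a,b)\wedge\theta(b,a)$, the monomials of the true atoms involving both $a$ and $b$. It depends only on the two cells and on the $\sigma$-atoms between $a$ and $b$.

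The *profile* $p$ of a piece records the number of elements with each combination of colour and cell. Let $|p|$ be the total number of elements. Consider a legal triple whose pieces have profiles $p_1,p_2$. Then $\omega,p_1,p_2$ determine the profile of the result, and
$$W(\omega(\mathfrak B_1,\mathfrak B_2))=W(\mathfrak B_1)\,W(\mathfrak B_2)\,D_\omega(p_1,p_2),\qquad D_\omega(p_1,p_2)=\prod_{\kappa,\lambda}e_{\omega,\kappa,\lambda}^{\,p_1(\kappa)p_2(\lambda)}.$$
The indices $\kappa,\lambda$ range over the combinations of colour and cell, and $e_{\omega,\kappa,\lambda}$ is the corresponding value of $e$.

Let $a_\tau(p)$ be the sum of $\pi(\mathfrak B)W(\mathfrak B)$ over the pieces with domain $[\,|p|\,]$, type $\tau$ and profile $p$. As in Theorem 5, for $|p|\ge2$ we have
$$a_\tau(p)=\frac1\nu\sum_{(\omega,\alpha,\beta)}c_\omega\sum_{p_1,p_2}\binom{|p|}{|p_1|}D_\omega(p_1,p_2)\,a_\alpha(p_1)\,a_\beta(p_2).$$
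The inner sum is over the nonzero profiles that $\omega$ combines into $p$. By Lemma 3, the census is the sum of $a_\tau(p)$ over $\tau\in T_\varphi$ and $|p|=n$.

There are polynomially many profiles of size at most $n$. Each $a_\tau(p)$ has degree $O(n^2)$ in a fixed number of indeterminates, and its coefficients are at most $2^{O(n^2)}$. The factor $1/\nu$ cancels as in (4), so their denominators divide $Q^{n-1}$, where $Q$ is a common denominator of the $c_\omega$. The recurrence can thus be evaluated in polynomial time. ∎

For example, $\varphi$ may say that one relation is a tree and another is its ancestor relation. It may instead describe a series-parallel partial order, or a 3-colourable graph of treewidth at most five. In each case $\psi$ may couple these relations to arbitrary further binary relations.

For bounded treewidth, the restriction on arity can be dropped.

**Corollary 9.** *Over any relational vocabulary, every CMSO sentence whose models have bounded treewidth is liftable. In particular, this holds for every such first-order sentence.*

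*Proof.* The *incidence structure* of a model has one extra element for each fact $R(a_1,\dots,a_r)$. A unary symbol marks this element with $R$, and $r$ binary relations link it to its entries. The incidence structures of the models form a CMSO-definable class over a binary vocabulary. Their treewidth exceeds that of the models by at most one, since the entries of a fact lie in a common bag.

Apply Theorem 8 with trivial $\psi$. The unary marks record the number of facts of each relation. Fix these numbers, with total $m$. There are exactly $(n+m)!/n!$ times as many corresponding incidence structures on $[n+m]$ as models on $[n]$. Since $m$ is polynomial in $n$, this gives the census in polynomial time. ∎

## 5 Algorithms for Counting, Sampling and Comparison

In Theorem 8 the exponent of the running time depends on the sentence. Without weights, it does not.

**Theorem 10.** *Fix a CMSO sentence $\varphi$ of bounded width over a binary vocabulary.*

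1. *The numbers $\#\varphi(1),\dots,\#\varphi(n)$ can be computed with $O(n^2)$ arithmetic operations on integers of $O(n\log n)$ bits.*
2. *If $\#\varphi(n)>0$, an exactly uniform model on $[n]$ can be sampled in expected time polynomial in $n$.*
3. *If $n$ is given in binary, each bit of $\#\varphi(n)$ can be computed in polynomial space.*

*Proof.* With $Q$ as above, the numbers $b_\tau(n)=Q^{n-1}a_\tau(n)$ are integers. They satisfy (3) and (4) with $Qc_\omega$ in place of $c_\omega$. By Cauchy's existence theorem the series $y_\tau$ converge near zero, so $a_\tau(n)\le C^nn!$ for a constant $C$. Evaluating the recurrences and (5) proves the first part.

For the second part we use the recursive method of Flajolet, Zimmermann, and Van Cutsem (1994). The procedure $\operatorname{Sample}(\tau,A)$ works as follows.

1. If $|A|=1$, return the piece of type $\tau$ on $A$.
2. Choose a term of (3) or (4), with probability proportional to its value. It specifies a rule $(\omega,\alpha,\beta)$ and a size $i$, where $i=1$ in (4).
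3. Choose a uniform $i$-element subset $X\subseteq A$.
4. Return $\omega(\operatorname{Sample}(\alpha,X),\operatorname{Sample}(\beta,A\setminus X))$.

By (2), Lemma 4 and induction, the procedure returns each piece $\mathfrak B$ of type $\tau$ with probability $\pi(\mathfrak B)/a_\tau(|A|)$. Start it on $[n]$ with $\tau\in T_\varphi$ chosen in proportion to $a_\tau(n)$. By Lemma 3, every model has probability $1/\#\varphi(n)$.

For the third part, view the recurrences for $b_\tau(n)$ as an arithmetic circuit whose inputs are the constants and binomial coefficients. It has size $O(n^2)$ and formal degree $O(n)$. Work modulo a power of two that exceeds the result. Circuits of polynomial size and degree over this ring can be evaluated in NC (Miller, Ramachandran, and Kaltofen 1988), as can the final division by $Q^{n-1}$. Hence space polylogarithmic in $n$ suffices (Borodin 1977). ∎

The third part concerns the binary version of FOMC, which Fung et al. (2025) translate into #DQBF. For each fixed first-order sentence of bounded width, the resulting family of DQBFs can thus be counted in polynomial space.

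Differential systems also allow us to compare entire counting sequences.

**Theorem 11.** *Given $k$ and CMSO sentences $\varphi_1,\varphi_2$ of width at most $k$ over binary vocabularies, it is decidable whether $\#\varphi_1(n)=\#\varphi_2(n)$ for all $n$.*

*Proof.* We apply the known zero test for polynomial differential systems (see Clemente 2024). Combine the two systems from Theorem 5, and let $g$ be the difference of their two output unknowns. Put $\Delta=\sum_ip_i\,\partial/\partial y_i$. The $j$-th derivative at zero of $E_{\varphi_1}-E_{\varphi_2}$ is $(\Delta^jg)(0)$.

By Hilbert's basis theorem, there is a $J$ such that $\Delta^Jg$ lies in the ideal generated by $g,\dots,\Delta^{J-1}g$. We can find it using Gröbner bases. This ideal is closed under $\Delta$. The two series are therefore equal exactly when $(\Delta^jg)(0)=0$ for all $j<J$. ∎

The systems also give access to growth constants. Let $g_n$ be the number of graphs on $[n]$ of treewidth at most $w$, where $w\ge1$.

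**Corollary 12.** *The growth constant $\gamma_w=\lim_n(g_n/n!)^{1/n}$ is a computable real number.*

*Proof.* Joining two components by an edge preserves treewidth at most $w$. Hence at least $g_n/e$ of these graphs are connected (McDiarmid, Steger, and Welsh 2005). Taking disjoint unions of two connected graphs shows that $g_n/(2e^2n!)$ is supermultiplicative. So $\gamma_w$ is the supremum of the $n$-th roots of these numbers, and can be approximated from below.

Now take a positive system that generates $\sum_n g_nx^n/n!$. Set to zero the unknowns whose series vanish. Then delete those on which $y_1$ does not depend, directly or indirectly. By positivity, every remaining series has radius of convergence at least $\rho=1/\gamma_w$. By Pringsheim's theorem, $y_1$ is singular at $\rho$.

Thus $\rho$ is the right endpoint of the maximal interval of existence of the real solution. This endpoint can be approximated from below (Graça, Zhong, and Buescu 2009), which approximates $\gamma_w$ from above. ∎

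## 6 Hardness for Unbounded Width

Courcelle and Oum (2007) proved that a class of graphs has bounded clique-width if satisfiability of CMSO sentences over it is decidable. This gives a converse to our results.

**Theorem 13.** *For a CMSO-definable class $\mathcal C$ of graphs, the following are equivalent.*

1. *$\mathcal C$ has bounded clique-width.*
2. *Some algorithm maps each CMSO sentence to a positive system that generates the exponential generating function of its models in $\mathcal C$.*
3. *It is decidable whether two CMSO sentences have equally many models in $\mathcal C$ of every size.*

*Proof.* Theorem 5 shows that the first statement implies the second. The zero test of Theorem 11 shows that the second implies the third. Comparing a sentence with a contradiction decides its satisfiability over $\mathcal C$, so the third implies the first. ∎

For minor-closed classes we also obtain a complexity dichotomy. Say that a sentence is *supported by* $\mathcal C$ if the Gaifman graphs of its models lie in $\mathcal C$.

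**Theorem 14.** *Let $\mathcal C$ be a minor-closed class of graphs. If $\mathcal C$ omits a planar graph, then every CMSO sentence supported by $\mathcal C$ is liftable. Otherwise, $\mathcal C$ supports monadic second-order sentences $\varphi_1,\varphi_2$ over binary vocabularies such that $\#\varphi_1$ is $\#\mathrm P_1$-hard and $E_{\varphi_2}$ satisfies no algebraic differential equation.*

*Proof.* In the first case $\mathcal C$ has bounded treewidth, and Corollary 9 applies. In the second case it contains all grids.

We use the standard encoding of computations, as in Beame et al. (2015). Let $M$ be a nondeterministic multitape machine that uses time and space less than $cn$ on input $1^n$. Index both time steps and tape cells by $[c]\times[n]$, ordered lexicographically.

Take the $n\times n$ grid with its horizontal and vertical successor relations. For each $(i,j)\in[c]^2$, unary predicates at the point $(a,b)$ describe the cells numbered $(j,b)$ at time $(i,a)$, together with the state and the transition taken. Halting configurations are repeated.

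Monadic second-order logic defines square grids, their rows and columns, and the two lexicographic successors. So one sentence says that the structure encodes an accepting run of $M$ on $1^n$. These grids have no nontrivial automorphisms. The sentence therefore has $(n^2)!\,f(n)$ models of size $n^2$, where $f(n)$ is the number of accepting runs, and no models of other sizes.

Beame et al. construct a linear-time machine for which $f$ is $\#\mathrm P_1$-hard. This gives $\varphi_1$.

For $\varphi_2$, take a deterministic linear-time machine that accepts exactly the lengths $n_j=2^{2^j}$. Then $E_{\varphi_2}=\sum_jx^{n_j^2}$. The ratios of consecutive exponents tend to infinity, so this series satisfies no algebraic differential equation, by the gap theorem of Maillet and Ostrowski (see Lipshitz and Rubel 1986). ∎

## 7 Concluding Remarks

We have shown that bounded clique-width of the models suffices for polynomial-time model counting, for all of CMSO and in combination with two-variable constraints on unrestricted relations. The proof replaces an unambiguous grammar by a probability distribution on decompositions that a finite set of types can track.

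The dependence of our construction on the sentence is non-elementary, and we have not implemented it. For particular axioms, a much smaller set of states may suffice. Two questions remain open here. One is whether models of bounded width can be counted up to isomorphism in polynomial time. The other is whether the differential systems yield precise asymptotics for graphs of treewidth three and above.

## Appendix: Proof of Lemma 7

New symbols have weight one unless stated otherwise. We write $[\,\cdot\,]$ for the indicator of a condition.

Working from the inside out, name each quantified subformula by a new unary symbol $U$. After exchanging the variables if necessary, its definition has the form
$$U(x)\leftrightarrow\exists^{\ge m}y\,\beta(x,y)$$
with $\beta$ quantifier-free. A closed subformula is treated as having a dummy free variable. Every structure has exactly one expansion that satisfies all the definitions. In that expansion, $\psi$ is equivalent to the universal closure of a quantifier-free formula, which we include in $\theta$. It remains to enforce the definitions.

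Let $d(x)$ be the number of $y$ with $\beta(x,y)$. The indicator that the definition of $U$ holds at $x$ is
$$[U(x)]+\sum_{j<m}[\neg U(x)]\,[d(x)=j]-\sum_{j<m}[U(x)]\,[d(x)=j].$$
Introduce one unary symbol for each of these $2m+1$ terms, with the sign of the term as its weight. Require that exactly one of these symbols holds at each $x$, and that it implies the literal of $U$ in its term. What remains are conditions of the form
$$B(x)\to d(x)=j.$$

For each such condition, do the following.

- Add binary symbols $F_1,\dots,F_j$, and require them to partition $\{(x,y):B(x)\wedge\beta(x,y)\}$. For $j=0$, require this set to be empty.
- Divide the weight of $B$ by $j!$.
- Add unary symbols $G_1,\dots,G_j$ of weight $-1$, and require $G_i(x)\to B(x)\wedge\neg F_i(x,y)$.

All these requirements are universal two-variable formulas, and we include them in $\theta$.

Summing over the $G_i$ cancels every choice of the other relations in which some $x\in B$ has no $F_i$-successor. Every other choice keeps its weight. In those choices
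$$\sum_i|F_i|-j\,|B|\ge0,$$
with equality exactly when each $x\in B$ has exactly one $F_i$-successor for every $i$.

Let $L$ state that the sum of these differences, over all the conditions, is zero. It does not mention the $G_i$, so it does not affect the cancellation. Under $L$, suitable relations $F_i$ exist exactly when $d(x)=j$ for all $x\in B$. There are then $(j!)^{|B|}$ choices of them, which cancels the change in the weight of $B$. Each condition is therefore enforced with total weight one. ∎
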